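\documentclass{amsart}
\usepackage{amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Kohn-Nirenberg domains without peak functions]
{Bergman and Carath\'eodory completeness of the Kohn-Nirenberg
domains without peak functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ahn, Gaussier and Kim showed, by means of global peak functions, that
every Kohn-Nirenberg domain has positive and complete Bergman and
Carath\'eodory metrics. We give a short proof that needs no peak
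functions. One application of H\"ormander's theorem in the complex
plane yields an explicit lower bound for both metrics on the whole
domain, and completeness follows by integrating it.
\end{abstract}
\maketitle

\section{Introduction}

We work with the class of domains singled out by Forn{\ae}ss
\cite{F86}.

\begin{definition}\label{KN}
A {\it Kohn-Nirenberg domain} ({\it KN-domain}) is a set
$$
\Omega=\{(z,w)\in\CC^2\colon r(z,w)<0\},\qquad r(z,w)=\re w+P(z),
$$
where the real polynomial $P$ in $z,\bar z$ is homogeneous of degree
$2k$, $k>1$, and its Laplacian $\Delta P$ is positive on
$\CC\setminus\{0\}$.
\end{definition}

Write $\beta^\Omega$ for the Bergman metric and $F^C_\Omega$ for the
Carath\'eodory metric. Our purpose is to give a short proof of the
following theorem, whose first assertion is the main result of Ahn,
Gaussier and Kim \cite{AGK1}.

\begin{theorem}\label{main}
On every KN-domain $\Omega$, both $\beta^\Omega$ and $F^C_\Omega$ are
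positive and complete. Moreover, there is $c>0$ such that, for all
$p\in\Omega$ and $v=(v_1,v_2)\in\CC^2$,
\begin{equation}\label{lower}
\beta^\Omega_p(v,v)^{1/2}\ \ge\ F^C_\Omega(p,v)\ \ge\
c\left(\frac{|\partial r_p(v)|}{|r(p)|}
+\frac{|v_1|}{|r(p)|^{1/2k}}\right).
\end{equation}
\end{theorem}

Here $\partial r(v)=P_z\,v_1+v_2/2$, and $1/2k$ stands for $1/(2k)$.
As in \cite{AGK1}, a metric is {\it positive} if only the zero vector
has length zero, and {\it complete} if all Cauchy sequences for its
integrated distance converge.
\smallskip

The example behind the definition is
$P=|z|^8+\frac{15}7|z|^2\re z^6$, for which Kohn and Nirenberg
\cite{KN} showed that there is no holomorphic support function at the
origin. Forn{\ae}ss \cite{F77} found the further examples
$P=|z|^6+t|z|^2\re z^4$, $1<t<9/5$. Adding $|zw|^2$ to the
corresponding defining functions gives the domains called
$W_{\rm KN}$ and $W_{\rm For}$ in \cite{AGK1} (see also \cite{AGK2}).
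The second theorem of \cite{AGK1} concerns these domains. It is
contained in the case $H=zw$ of the next statement, which takes only a
few more lines.

\begin{theorem}\label{main2}
Let $r$ be as in Definition \ref{KN}, and let $H$ be an entire
function on $\CC^2$. Then every component of $W_H=\{r+|H|^2<0\}$ has
positive and complete Bergman and Carath\'eodory metrics.
\end{theorem}

When $P>0$ off the origin, Bergman completeness is due to Chen,
Kamimoto and Ohsawa \cite{CKO}. In general $P$ changes sign, and even
the existence of a nonconstant bounded holomorphic function requires
proof. The proof in \cite{AGK1}, extended in \cite{AGK2}, starts from
the theorem of Bedford and Forn{\ae}ss \cite{BF}, which provides a peak
function at the origin on an enlarged domain. It then solves a
$\bar\partial$-problem in two variables to obtain global peak functions
at the strongly pseudoconvex points. Finally, it uses a scaling
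argument to prevent escape to infinity.

The proof below replaces these three steps by one lemma on entire
functions of one variable, Lemma \ref{entire}, and makes no case
distinction. Integrating a metric along curves is insensitive to
constant factors, so uniformly bounded functions serve as well as peak
functions. The only existence theorem we quote is the planar case of
the theorem of H\"ormander already used in \cite{AGK1}.

The ingredients have clear precedents. Forn{\ae}ss and Sibony \cite{FS}
used entire functions dominated by a subharmonic weight, obtained from
$L^2$ estimates, on their way to peak functions; see the survey
\cite{Noell2}. Uniform families of such functions, for all weights with
doubling Laplacian, were constructed by Marco, Massaneda and
Ortega-Cerd\`a \cite{MMO}. Lemma \ref{entire} is a statement of this
known kind, which we prove directly by the standard device of splitting
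off part of the Riesz measure. The radius $\tau$ used below is that of
Catlin \cite{Catlin} and Christ \cite{Christ}. Estimates of the shape
\eqref{lower}, and their derivation from uniformly bounded functions,
go back to Catlin's work \cite{Catlin} on bounded domains of finite
type in $\CC^2$. Producing $L^2$ functions by a Fourier-Laplace
integral is also standard \cite{Has, CU}. What this note adds is the
short route from these ideas to Theorems \ref{main} and \ref{main2}.

\section{Basic facts on the two metrics}

Let $W$ be a domain in $\CC^n$, and let $\DD$ be the unit disc.

\subsection{The Bergman kernel}
Let $A^2(W)$ be the space of square-integrable holomorphic functions on
$W$, with reproducing kernel $K_W$. Then $K_W(p,p)>0$ exactly when some
member of $A^2(W)$ is nonzero at $p$. If this holds for all $p$, the
Bergman metric $\beta^W$ is the complex Hessian of the smooth function
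$\log K_W(p,p)$. It satisfies Bergman's classical formula
\begin{equation}\label{extremal}
K_W(p,p)\,\beta^W_p(v,v)=\sup\{|d\psi_p(v)|^2\colon
\psi\in A^2(W),\ \|\psi\|\le1,\ \psi(p)=0\}.
\end{equation}

\subsection{The Carath\'eodory metric}
This metric is given by
$$
F^C_W(p,v)=\sup\{|d\eta_p(v)|\colon \eta\colon W\to\DD
\text{ holomorphic},\ \eta(p)=0\}.
$$
For either metric, the integrated distance is the infimum of the
lengths of piecewise $C^1$ curves. Both metrics are locally bounded by
a multiple of the Euclidean one, so Euclidean convergence in $W$
implies convergence for the integrated distance. Completeness will
therefore follow from this property:
\begin{itemize}
\item[$(*)$] for each $p_0\in W$ and $L>0$, the curves of length at
most $L$ starting at $p_0$ all lie in one compact subset of $W$.
\end{itemize}

\subsection{The Hahn-Lu inequality}
As in \cite{AGK1}, we pass from one metric to the other by

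\begin{proposition}[Hahn \cite{Hahn}, Lu \cite{Lu}]\label{HL}
If $K_W(p,p)>0$ for all $p\in W$, then
$\beta^W_p(v,v)\ge F^C_W(p,v)^2$.
\end{proposition}

\begin{proof}
Given a holomorphic $\eta\colon W\to\DD$ with $\eta(p)=0$, take
$\psi=\eta\,K_W(\cdot,p)/K_W(p,p)^{1/2}$ in \eqref{extremal}.
\end{proof}

\section{Construction of bounded functions and Completeness}

We use \cite[Theorem 4.4.2]{Hor} in the following form, where $dA$ is
area measure. {\it If $\varphi$ is continuous and subharmonic on $\CC$
and $\alpha\in C_c^\infty(\CC)$, then the equation
$\partial s/\partial\bar\zeta=\alpha$ has a solution, necessarily
smooth, with}
\begin{equation}\label{hormander}
\int_\CC\frac{|s|^2e^{-\varphi}}{(1+|\zeta|^2)^2}\,dA
\le\int_\CC|\alpha|^2e^{-\varphi}\,dA .
\end{equation}

Fix a KN-domain $\Omega$ and put $N=2k+6$. The letter $C$ denotes
positive constants that depend only on $P$. Call a polynomial
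{\it mixed} if it contains only monomials $\zeta^j\bar\zeta^l$ with
$j,l\ge1$.

\begin{lemma}\label{entire}
Let $Q$ be a real, mixed, subharmonic polynomial of degree at most $2k$
with $\int_\DD\Delta Q\,dA=2\pi N$. Then the coefficients of $Q$ are
bounded by $C$, and there is an entire function $f$ with
$$
f(0)=1,\qquad f'(0)=0,\qquad
|f(\zeta)|\le\frac{Ce^{Q(\zeta)}}{(1+|\zeta|)^2}\quad(\zeta\in\CC).
$$
\end{lemma}

\begin{proof}
A harmonic mixed polynomial is zero. So $\int_\DD|\Delta Q|\,dA$ is a
norm on the finite-dimensional space of mixed polynomials of degree at
most $2k$, and the first assertion follows.

Consider the continuous function
$$
u(\zeta)=\frac1{2\pi}\int_\DD\log|\zeta-\xi|\,\Delta Q(\xi)\,dA(\xi).
$$
It is the potential of a positive measure on $\DD$ of mass $N$ and
density at most $C$. Hence
\begin{equation}\label{potential}
|u(\zeta)-N\log(1+|\zeta|)|\le C\qquad(\zeta\in\CC).
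\end{equation}
The weight $\varphi=2(Q-u)$ is subharmonic, because its distributional
Laplacian is $2\,\mathbf 1_{\CC\setminus\DD}\,\Delta Q$. Also
$|\varphi|\le C$ on $\DD$.

Fix, independently of $Q$, a function $\chi\in C_c^\infty(\DD)$ equal
to $1$ near $0$. Take $s$ as in \eqref{hormander} for
$\alpha=\zeta^{-2}\partial\chi/\partial\bar\zeta$, and put
$f=\chi-\zeta^2s$. Then $f$ is entire, $f(0)=1$ and $f'(0)=0$. Since
$2N-8=4k+4$, the estimates \eqref{hormander} and \eqref{potential} give
$$
\int_\CC|f(\xi)|^2e^{-2Q(\xi)}(1+|\xi|)^{4k+4}\,dA(\xi)\le C .
$$
On the disc $|\xi-\zeta|<(1+|\zeta|)^{-2k}$ we have
$|Q(\xi)-Q(\zeta)|\le C$, by the bound on the coefficients, and
$1+|\xi|\ge(1+|\zeta|)/2$. The sub-mean value inequality for $|f|^2$ on
this disc therefore yields
\[
|f(\zeta)|^2e^{-2Q(\zeta)}(1+|\zeta|)^{4k+4}\le C(1+|\zeta|)^{4k}.
\qedhere
\]
\end{proof}

A change of variable moves this function to any point and any scale.

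\begin{proposition}\label{test}
For every $p=(a,b)\in\CC^2$ and $\delta>0$ there is an entire function
of the form $g(z,w)=\phi(z)e^{w/\delta}$ such that
\begin{equation}\label{g}
g(p)=1,\qquad dg_p=\frac{2\,\partial r_p}{\delta},\qquad
|g|\le\frac{Ce^{(r-r(p))/\delta}}{(1+\delta^{-1/2k}|z-a|)^2}
\quad\text{on }\CC^2.
\end{equation}
\end{proposition}

\begin{proof}
Let $c_0$ be the coefficient of $|z|^{2k}$ in $P$. Then
$\int_{|z|<R}\Delta P\,dA=4\pi kc_0R^{2k}$. Thus $c_0>0$, the total
mass of $\Delta P$ is infinite, and we may choose $\tau>0$ with
$$
\int_{|z-a|<\tau}\Delta P\,dA=2\pi N\delta .
$$
Separate the mixed terms of the Taylor expansion at $a$ from the
others:
$$
P(z)=P(a)+\re h(z)+\delta\,Q\Big(\frac{z-a}\tau\Big).
$$
Here $h$ is a holomorphic polynomial with $h(a)=0$ and
$h'(a)=2P_z(a)$. By the choice of $\tau$, Lemma \ref{entire} applies to
$Q$ and provides a function $f$. The coefficient of $|\zeta|^{2k}$ in
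$Q$ is $c_0\tau^{2k}/\delta$, so the lemma also gives
$\tau\le C\delta^{1/2k}$. Put
$$
g(z,w)=f\Big(\frac{z-a}\tau\Big)\exp\frac{w-b+h(z)}\delta .
$$
Since $\delta\,Q((z-a)/\tau)+\re(w-b+h(z))=r(z,w)-r(p)$, the three
properties of $f$ give \eqref{g}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $p=(a,b)\in\Omega$, let $g$ be given by Proposition \ref{test} with
$\delta=|r(p)|$. On $\Omega$ we then have
$(r-r(p))/\delta=1+r/\delta<1$.
\smallskip

{\it Step 1. The Carath\'eodory metric.} By \eqref{g}, the functions
$$
g-1\qquad\text{and}\qquad\delta^{-1/2k}(z-a)\,g
$$
vanish at $p$ and are bounded by $C$ on $\Omega$. Their differentials
at $p$ are $2\,\partial r_p/\delta$ and $\delta^{-1/2k}dz$. This proves
the second inequality in \eqref{lower}.
\smallskip

{\it Step 2. The Bergman metric.} Average $g$ over dilations:
\begin{equation}\label{G}
G(z,w)=\frac1\varepsilon\int_1^{1+\varepsilon}g(t^{1/2k}z,tw)\,dt .
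\end{equation}
This function is entire, and we fix $\varepsilon\in(0,1)$ so small that
$|G(p)|>1/2$. Write $w=x+iy$. The integrand equals
$g(t^{1/2k}z,tx)\,e^{ity/\delta}$, and $r(t^{1/2k}z,tx)=t(x+P(z))$. For
$x+P(z)<0$, Plancherel's theorem and \eqref{g} therefore give
$$
\int_\RR|G(z,x+iy)|^2dy
=\frac{2\pi\delta}{\varepsilon^2}\int_1^{1+\varepsilon}
|g(t^{1/2k}z,tx)|^2dt
\le\frac{C_p\,e^{2(x+P(z))/\delta}}{(1+|z|)^4},
$$
with $C_p$ independent of $(z,x)$. The right side is integrable over
$\{x+P(z)<0\}\subset\CC\times\RR$. Hence $G\in A^2(\Omega)$ and
$K_\Omega(p,p)>0$. As $p$ is arbitrary, Proposition \ref{HL} gives the
first inequality in \eqref{lower}.
\smallskip

{\it Step 3. Positivity and completeness.} The right side of
\eqref{lower} is a norm in $v$ that depends continuously on $p$. So
both metrics are positive, and their integrated distances separate
points.

Let $\gamma(t)=(z(t),w(t))$ start at $p_0$ and have length at most $L$
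for either metric. Since
$(r\circ\gamma)'=2\re\partial r(\gamma')$, the first term in
\eqref{lower} shows that
$$
e^{-2L/c}|r(p_0)|\le|r\circ\gamma|\le e^{2L/c}|r(p_0)| .
$$
With this upper bound, \eqref{lower} bounds both $\int|z'|\,dt$ and
$\int|\partial r(\gamma')|\,dt$ in terms of $p_0$ and $L$. In
particular $z(t)$, and with it $P_z(z(t))$, stays bounded. The identity
$$
w'=2\,\partial r(\gamma')-2P_z(z)\,z'
$$
then bounds $\int|w'|\,dt$ as well. Thus $\gamma$ lies in a bounded
part, depending only on $p_0$ and $L$, of the closed set
$\{r\le-e^{-2L/c}|r(p_0)|\}\subset\Omega$. This is $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Put $\tilde r=r+|H|^2$. Let $W$ be a component of $W_H$ and
$p=(a,b)\in W$. Take $g$ from Proposition \ref{test} with
$\delta=|\tilde r(p)|$, and set
$$
\tilde g=g\,\exp\big(2\overline{H(p)}\,(H-H(p))/\delta\big).
$$
Then $\tilde g(p)=1$ and $d\tilde g_p=2\,\partial\tilde r_p/\delta$.
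Because
$$
2\re\big(\overline{H(p)}(H-H(p))\big)=|H|^2-|H(p)|^2-|H-H(p)|^2,
$$
we obtain from \eqref{g} that
$$
|\tilde g|\le
\frac{Ce^{-|H-H(p)|^2/\delta}}{(1+\delta^{-1/2k}|z-a|)^2}
\quad\text{on }W.
$$
So $\tilde g-1$, $\delta^{-1/2k}(z-a)\tilde g$ and
$\delta^{-1/2}(H-H(p))\tilde g$ are bounded by $C$ on $W$, whence
$$
\frac{|\partial\tilde r_p(v)|}{|\tilde r(p)|}
+\frac{|v_1|}{|\tilde r(p)|^{1/2k}}
+\frac{|dH_p(v)|}{|\tilde r(p)|^{1/2}}\le C\,F^C_W(p,v).
$$
Since $W\subset\Omega$, Step 2 shows that $K_W(p,p)>0$, so the Bergman
metric obeys the same lower bound. The identity
$$
v_2=2\,\partial\tilde r(v)-2P_z\,v_1-2\overline H\,dH(v)
$$
shows that this bound is a norm in $v$. Along a curve of length at most
$L$ from $p_0$ we now bound, as in Step 3, first the total variation of
$\log|\tilde r|$, then those of $z$ and $H$, and finally, by the
identity, that of $w$. Hence $(*)$ holds.
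\end{proof}

\begin{remark}\label{weak}
Neither $k>1$ nor the strict positivity of $\Delta P$ was needed.
Everything above holds for any real homogeneous polynomial $P$ of
degree $2k\ge2$ that is subharmonic and not harmonic.
\end{remark}

\section{Higher Dimensions}

The method extends to sums of polynomials in separate variables.

\begin{theorem}
Let $P_1,\dots,P_n$ be as in Remark \ref{weak}, of degrees
$2k_1,\dots,2k_n$, and let $r=\re w+\sum_jP_j(z_j)$. Then the domain
$\{r<0\}\subset\CC^{n+1}$ has positive and complete Bergman and
Carath\'eodory metrics.
\end{theorem}

\begin{proof}
Let $p=(a_1,\dots,a_n,b)$ lie in the domain and put $\delta=|r(p)|$.
Proposition \ref{test}, applied to $P_j$ at $(a_j,0)$ with this
$\delta$, gives a function $\phi_j(z_j)e^{w/\delta}$. Then
$g=e^{(w-b)/\delta}\prod_j\phi_j(z_j)$ satisfies \eqref{g} with the
denominator $\prod_j(1+\delta^{-1/2k_j}|z_j-a_j|)^2$. Repeat Steps 1--3
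with the functions $g-1$ and $\delta^{-1/2k_j}(z_j-a_j)g$ and the
dilations $(t^{1/2k_1}z_1,\dots,t^{1/2k_n}z_n,tw)$.
\end{proof}

We do not recover the results of \cite{AGK1, AGK2} for coupled
variables or for more general perturbations of $r$, nor their theorems
on the existence of peak functions.

\begin{remark}
The closing remark of \cite{AGK1} states that a KN-domain $\Omega$ is
also complete for the non-integrated Carath\'eodory distance
$d^C(p,q)$, the supremum of the Poincar\'e distances between $\eta(p)$
and $\eta(q)$ over holomorphic $\eta\colon\Omega\to\DD$. This too
follows from our construction. Write $g_p,G_p$ for the functions in the
proof of Theorem \ref{main}. They are bounded on $\Omega$ uniformly in
$p$.

First, $d^C$ separates $p=(a,b)$ from any other point $q=(a',b')$. If
$a'\ne a$, one of $g_p$ and $(z-a)g_p$ takes different values at $p$
and $q$. If $a'=a$, then $g_p(t^{1/2k}z,tw)$ does so for some $t$ near
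$1$.

Next, by the uniform bound there is $\sigma>0$, independent of $p$ and
$q$, such that $d^C(p,q)<\sigma$ implies $|g_q(p)|>1/2$ and
$|G_p(q)|>1/4$. By \eqref{g}, the first inequality gives
$|r(p)|\le C|r(q)|$. The second confines $q$ to a bounded set. Indeed,
\eqref{g} and \eqref{G} show that $G_p$ is uniformly small on $\Omega$
where $|z|+|r|$ is large, and an integration by parts in \eqref{G}
gives $G_p=O(1/|y|)$ when $(z,x)$ stays bounded. Thus all $d^C$-balls
of radius $\sigma$ are relatively compact in $\Omega$. Since $d^C$ is
continuous, every $d^C$-Cauchy sequence converges.
\end{remark}

\end{document}
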